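\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\CP}{\mathbb{CP}^2}
\newcommand{\CPone}{\mathbb{CP}^1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sign}{sign}

\title[Symplectic isotopy of rational cuspidal curves]{Symplectic isotopy of rational cuspidal curves\\ of low degree or low height}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that symplectic rational cuspidal curves of degree at most $10$ in the projective plane are symplectically isotopic to complex curves, and are determined up to isotopy by their degree and singularities. We prove the same in every degree for curves with the singularities of a complex curve satisfying the Negativity Conjecture, which covers all known examples.
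\end{abstract}

\maketitle

\section{Introduction}

A \emph{symplectic rational cuspidal curve} is the image of an injective $J$--holomorphic map $\CPone\to\CP$, where $J$ is compatible with the Fubini--Study form. The isotopy problem asks whether every such curve can be deformed to a complex one through symplectic curves with topologically equivalent singularities. Golla and Starkston~\cite{GS} gave a positive answer in degrees up to $5$, and for curves whose only cusp has one Puiseux pair. Golla and K\"utle~\cite{GK} settled degrees $6$ and $7$, and noted that $318$ cases survive their first two obstructions in degree $8$. We know of no treatment of a higher degree.

\begin{thm}\label{t:main}
Let $C$ be a symplectic rational cuspidal curve of degree at most $10$. Then $C$ is symplectically isotopic to a complex curve, and to every symplectic curve with the same degree and singularities.
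\end{thm}

Complex rational cuspidal curves have been classified by Palka and Pe{\l}ka~\cite{PP1,PP2} under the \emph{Negativity Conjecture} of Palka~\cite{Palka}. It predicts that $\kappa(K+\frac12D)=-\infty$, where $D$ is the total transform of the curve in a normal crossing resolution and $K$ is the canonical class. All known rational cuspidal curves satisfy it.

Our second result solves the isotopy problem for all of these singularity types, in every degree. It uses the \emph{height} of $C$, which is the least intersection number of $D$ with the fibre of a ruling. The height depends only on the degree and the singularities (see Section~\ref{s:background}).

\begin{thm}\label{t:height}
For a symplectic rational cuspidal curve $C$ of any degree, the following are equivalent:
\begin{enumerate}
\item $C$ has height at most $4$;
\item $C$ has the degree and the singularities of a complex curve satisfying the Negativity Conjecture;
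\item $C$ is symplectically isotopic to such a complex curve.
\end{enumerate}
If they hold, every symplectic curve with the same degree and singularities is symplectically isotopic to $C$.
\end{thm}

The pencil of lines through a cusp of multiplicity $m$ on a curve of degree $d$ shows that the height is at most $d-m+1$. This gives the following.

\begin{cor}
The conclusion of Theorem~\ref{t:main} holds in every degree $d$ for curves with a cusp of multiplicity at least $d-3$.\qed
\end{cor}

By the theorem of Koras and Palka~\cite{KP}, all these symplectic curves are Cremona equivalent to a line in the sense of~\cite{GK}. Theorem~\ref{t:main} also shows that there are no Zariski pairs of rational cuspidal curves of degree at most $10$.

We do not solve the isotopy problem in general. By the two theorems, a counterexample would have degree at least $11$ and singularities that occur on no known complex curve.

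The proof has two parts. The existence and uniqueness part, Theorem~\ref{t:existence}, treats all curves of height at most $4$ at once. We deform the $j$--invariant of the four points that $D$ cuts on the fibres to a branched cover of the sphere, and use it to build a complex structure. This adapts the dessins of Orevkov~\cite{Orevkov} and Degtyarev~\cite{Degtyarev} for trigonal curves, and the cancellation technique of Edmonds~\cite{Edmonds}. The closest symplectic result is due to Li and Ning~\cite{LN}, who deform divisors with $[\omega]\cdot(K+D)<0$ to K\"ahler pairs.

The obstruction part, Theorem~\ref{t:obstruction}, bounds the height in degrees $8$, $9$, and $10$. It uses the obstructions of~\cite{GK}, together with an inequality in the style of Gilmer~\cite{Gilmer} for the union of $C$ and a line or a conic. The idea of adding a line is also taken from~\cite{GK}. All computations can be checked by hand.

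\subsection*{Organisation} Section~\ref{s:background} collects notation and known results. Theorem~\ref{t:height} is proved in Section~\ref{s:existence}, and Theorem~\ref{t:main} in Section~\ref{s:obstructions}.

\section{Background, notation and conventions}\label{s:background}

We follow~\cite{GS} for singular symplectic curves, their isotopies, and their blow-ups. Throughout, $C$ is a symplectic rational cuspidal curve of degree $d$. We name a cusp by its multiplicity sequence, with exponents for repeated entries: thus $[3^4,2]=[3,3,3,3,2]$. The genus of its link is $\delta$, and $\sum\delta=\binom{d-1}2$.

\subsection{Resolutions and height}

A \emph{resolution} $(X,D)$ of $C$ is obtained by repeatedly blowing up points $p_i$ on the total transform of $C$, in such a way that the reduced total transform $D$ has normal crossings. Then $D$ is a tree of spheres and $\chi(X\setminus D)=1$. We write $E$ for the proper transform of $C$, $m_i$ for its multiplicity at $p_i$, and $h,e_i$ for the standard basis of $H_2(X)$.

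We write $i\to j$ if $p_i$ lies on the proper transform of the exceptional sphere of $p_j$. The components of $D-E$ have classes $e_j-\sum_{i\to j}e_i$. Let $r_i\in\{0,1,2\}$ be the number of $j$ with $i\to j$; if $r_i=2$, then $p_i$ is a \emph{satellite}. We have
\begin{equation}\label{e:adjoint}
2K+D=(d-6)h-\sum q_ie_i,\qquad q_i=m_i+r_i-3.
\end{equation}

A \emph{fibre class} is a class obtained from $h-e_1$ by permuting the $e_i$ and reflecting in $h-e_1-e_2-e_3$. It is represented by a symplectic sphere of square $0$, and it meets all exceptional classes non-negatively. We call a class \emph{admissible} if it meets every component of $D$ non-negatively. The \emph{height} of $C$ is the minimum of $D\cdot F$ over all resolutions and all admissible fibre classes $F$. (The term is borrowed from the work of Palka and Pe{\l}ka on del Pezzo surfaces.)

The following lemma records the special shape of $D$.

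\begin{lemma}\label{l:parity}
Let $G$ be a component of $D$. Among the connected components of $D-G$ not containing $E$, at most one has an intersection matrix with even determinant.
\end{lemma}

\begin{proof}
Each connected component $Q$ of $D-E$ blows down to a point, so it is unimodular. This settles the case $G=E$. If $G\subset Q$ and two components of $Q-G$ had even determinant, then expanding along $G$ would show that $\det Q$ is even.
\end{proof}

We call $(X,D)$ \emph{algebraic} if its symplectic form can be deformed, keeping $D$ symplectic, to a K\"ahler form for a complex structure in which $D$ is holomorphic. In this case $C$ is symplectically isotopic to a complex curve. Indeed, $D-E$ can be blown down in families~\cite[Section~3]{GS}, and one concludes by Moser's theorem and the connectedness of the symplectomorphism group of $\CP$~\cite{Gromov}.

\subsection{Rulings}

Let $F$ be a fibre class and $J$ a tame almost-complex structure such that $F$ meets all $J$--curves non-negatively. Then the $J$--curves in the class $F$ are the fibres of a map $f\colon X\to S^2$. All but finitely many of them are embedded spheres, and they form a smooth bundle. The others are trees of embedded spheres that contract to a sphere of square $0$~\cite{McDuff90,LZ,Zhang}.

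\begin{lemma}[cf.~\cite{MO}]\label{l:generic}
Let $J$ be generic among the tame structures for which $D$ is holomorphic. Then every admissible exceptional class is represented by an embedded $J$--sphere, and every admissible fibre class defines a ruling as above. The components of reducible fibres lie in $D$ or are exceptional spheres.
\end{lemma}

\begin{proof}
By transversality, an irreducible $J$--curve of negative square lies in $D$ or is an exceptional sphere. A class $A$ of either kind in the statement is represented by a possibly reducible $J$--curve. If $A\cdot Z<0$ for an irreducible $Z$, then $Z^2<0$ and $Z\not\subset D$, so $Z$ is exceptional. This is impossible for a fibre class. For an exceptional class it forces $A=[Z]$; and such a $Z$ exists in that case, since $A^2<0$.
\end{proof}

An exceptional or fibre class $A$ with $A\cdot h<d$ always has $A\cdot E\ge0$, because $E$ cannot be a component of a curve representing it.

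\subsection{Complex curves}

\begin{thm}\label{t:PP}
Let $C$ be a complex rational cuspidal curve and $U=\CP\setminus C$.
\begin{enumerate}
\item If $U$ is not of log general type, it has a $\C$-- or $\C^*$--fibration~\cite[Proposition~2.6]{Palka}. Otherwise it contains no curve isomorphic to $\C$~\cite{MT}.
\item If $\kappa(K+\frac12D)=-\infty$, then $U$ has a fibration whose general fibre is $\CPone$ minus at most four points~\cite[Theorem~1.6]{PP2}.
\item If $\kappa(K+\frac12D)=-\infty$ and $U$ is of log general type, then $C$ is determined among such curves by its singularities, up to projective equivalence~\cite[Theorem~1.2]{PP2}.
\end{enumerate}
\end{thm}

A fibration with fibre $\CPone$ minus $n$ points extends to a ruling of some resolution, so the height is then at most $n$. Note also that $\kappa(K+\frac12D)$ does not depend on the resolution.

\section{Existence and uniqueness}\label{s:existence}

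\begin{thm}\label{t:existence}
A curve of height at most $4$ is symplectically isotopic to a complex curve satisfying the Negativity Conjecture, and it is determined up to symplectic isotopy by its degree and singularities.
\end{thm}

Fix a resolution and an admissible fibre class $F$ with $n=D\cdot F\le4$, and take the ruling of Lemma~\ref{l:generic}. Let $H$ be the union of the components of $D$ that are not contained in fibres. A fibre is \emph{special} if it is reducible, lies in $D$, or meets $H$ in fewer than $n$ points. By positivity of intersections $f|_H$ is a branched cover, so the special fibres $F_b$ lie over a finite set $\Sigma\subset S^2$.

\subsection{Fibred structures}

\begin{lemma}\label{l:normal}
After a small isotopy, further blow-ups on $D$, and a change of $J$, we may assume that $D\cup\bigcup_{b\in\Sigma}F_b$ has normal crossings, and that near the special fibres $J$ is integrable and $f$ is holomorphic.
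\end{lemma}

\begin{proof}
By~\cite{McDuff92} we can give the union of $D$ and the special fibres complex singularities. Those which are not nodes lie on $D$, and we resolve them. A small isotopy then makes all nodes $\omega$--orthogonal.

Identify a neighbourhood of each $F_b$ with a neighbourhood of a fibre with the same weighted graph in a blow-up of $\C\times\CPone$, sending the branches of $H$ to holomorphic discs. We can arrange that $\omega$--orthogonal complements along $F_b$ go to complex lines. The resulting complex structure is then tame near $F_b$, and it extends to a tame $J$ preserving $D$.

The class $F$ still defines a ruling, which agrees with the holomorphic one near each $F_b$. It has no new special fibres: the old ones account for all of $b_2(X)$ and, by the Riemann--Hurwitz formula, for all the ramification of $H$.
\end{proof}

A \emph{fibred structure} is an almost-complex structure on $X$ that preserves $D$, is integrable near the special fibres, and makes $f$ holomorphic for some complex structure on $S^2$. We require it to induce the given orientations on the fibres and on the base. The fibred structures with prescribed restrictions to the fibres, to the base, and to a neighbourhood of the special fibres form an affine space. In particular, there is one, $J_0$, that agrees with $J$ on the fibres and near the special fibres.

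\begin{lemma}\label{l:thurston}
If $J_0$ is joined to an integrable structure by a path of fibred structures, then $(X,D)$ is algebraic. Such a path exists if $n\le3$.
\end{lemma}

\begin{proof}
We use Gompf's version of Thurston's construction~\cite[Theorem~3.1]{Gompf}. It says that a structure for which $f$ is holomorphic is tamed by a symplectic form, provided that near each fibre the class $[\omega]$ contains a closed form taming it on $\ker df$. For a fibred structure we can use $\omega$ near a regular fibre. Near a special fibre we use a K\"ahler form, which exists because $[\omega]$ is positive on all its components.

Taming is an open and convex condition, so our path is tamed by a path of symplectic forms. We can end it at a K\"ahler form, and start it at $\omega+\lambda f^*\omega_{S^2}$ with $\lambda\gg0$. Decreasing $\lambda$ to $0$ keeps both the form and $D$ symplectic. This proves the first claim.

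If $n\le3$, all $n$--pointed Riemann spheres are isomorphic. So, over $S^2\setminus\Sigma$, the pair $(X,H)$ is a smooth bundle whose structure group is the complex Lie group of automorphisms of such a sphere. Extend its $\bar\partial$--operator from a neighbourhood of $\Sigma$ by a partition of unity. The result is integrable because the base is a curve, and it is joined to $J_0$ by a segment.
\end{proof}

\subsection{Rulings of degree four}

In this subsection and the next, $n=4$. Put $\eps_b=\chi(F_b\setminus D)+2$. Since $\chi(X\setminus D)=1$,
\begin{equation}\label{e:five}
\sum_b\eps_b=5.
\end{equation}
We call $F_b$ \emph{heavy} if $\eps_b\ge2$. Each point of $H\cap F_b$ has a multiplicity, namely that of the component on which it lies. These multiplicities are the cycle lengths of the local monodromy of $H\to S^2$.

Seen from a component $Z$ of $F_b$, the rest of $F_b$ and the points of $H$ lie in various \emph{directions}, which are points of $Z$. We call $F_b$ \emph{plain} if it has a component $Z\not\subset D$ of multiplicity $1$ from which $H$ lies in at least three directions. We call it \emph{forked} if the same holds with multiplicity $2$ and $Z$ is the only component not in $D$.

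\begin{lemma}\label{l:fibres}
We have $\eps_b\ge0$, with equality only for plain fibres with trivial monodromy. A fibre that is not heavy is plain or forked. At most one fibre is forked.
\end{lemma}

\begin{proof}
Suppose that $k$ components of $F_b$ are not in $D$, and that $F_b\cap D$ has $g$ connected components. Then $\eps_b=3+k-g$. Since $D$ is connected, each of these $g$ components contains a point of $H$. So $g\le4$, and $k=0$ gives $\eps_b=2$. Hence $\eps_b\ge0$, and $\eps_b\le1$ means that $(k,g)$ is $(1,4)$, $(2,4)$, or $(1,3)$.

In each of these cases $H$ lies in at least three directions from some $Z\not\subset D$, and in four in the first case. Let $\mu$ be the multiplicity of $Z$, and suppose $\mu>1$. When $F_b$ is contracted to a smooth fibre, $Z$ is contracted at a moment when it has at most two neighbours. So in all but two directions every multiplicity is divisible by $\mu$. The multiplicities of the points of $H$ add up to $4$, so they must be $2,1,1$. Thus $\mu=2$ and $F_b$ is forked. If $\mu=1$ the fibre is plain, and contracting it onto $Z$ shows that the monodromy is trivial in the first case.

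In a forked fibre, the two points of multiplicity $1$ lie on two connected components $R_1,R_2\subset D$ of $F_b-Z$. Modulo $2$, the multiplicities on $R_i$ form a non-zero vector in the kernel of its intersection matrix. So $\det R_i$ is even. Moreover, $R_i$ is a connected component of $D-G$ for a component $G$ of $H$.

Two forked fibres would give four such trees, three of them not containing $E$. They are attached to at most two components of $H$: if $H$ has three components, they are attached to the two sections. This contradicts Lemma~\ref{l:parity}.
\end{proof}

The mapping class group of the four-pointed sphere acts on its Teichm\"uller space $\HH$ through $\Gamma=PSL_2(\Z)$, with kernel $(\Z/2)^2$. The fibres of $J_0$ therefore define a map $\tau$ from the universal cover of $S^2\setminus\Sigma$ to $\HH$, which is equivariant for a representation $\rho\colon\pi_1(S^2\setminus\Sigma)\to\Gamma$. It descends to a map $j\colon S^2\to\CPone$, meromorphic near $\Sigma$. We normalise $j$ so that the points of $\HH$ with stabiliser of order $3$ and $2$ go to $0$ and $1$, respectively.

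Call $b$ \emph{parabolic} if $j(b)=\infty$. Its monodromy is then conjugate to a positive translation; in particular, the product of one or two such elements is never trivial. Call $b$ \emph{elliptic} if its monodromy in $\Gamma$ has order $2$ or $3$. A plain fibre is never elliptic, and a forked one is elliptic of order $2$. By Lemma~\ref{l:fibres}, all elliptic fibres are therefore heavy, with at most one exception, which has order $2$ and $\eps_b=1$.

\begin{lemma}\label{l:nopinch}
If there is no parabolic point, there are at most two elliptic points, and $\rho$ has finite image. If there is a parabolic point, then:
\begin{enumerate}
\item no disc free of parabolic points contains exactly two elliptic points whose monodromies have a common fixed point in $\HH$;
\item every simple closed curve with trivial monodromy bounds a disc free of parabolic and elliptic points.
\end{enumerate}
\end{lemma}

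\begin{proof}
By~\eqref{e:five} there are at most three elliptic points. If there are three, there is no parabolic point and they do not all have order $3$. Their product is then non-trivial in $H_1(\Gamma)=\Z/6$, which is absurd. This gives the first claim.

In (1), the two points have the same order. If it is $3$, they contribute at least $4$ to~\eqref{e:five}. The complementary disc then contains a single point with non-trivial monodromy; this point is parabolic, although the boundary monodromy has finite order. If the order is $2$, they contribute at least $3$, and the boundary monodromy is trivial. The complementary disc contains a parabolic point and at most one other point with non-trivial monodromy, which is again impossible.

In (2), one side of the curve contains at most two parabolic or elliptic points. If it contains any, they are two elliptic points with inverse monodromies, against (1).
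\end{proof}

\begin{prop}\label{p:branched}
There are a complex structure on $S^2$, equal to the given one near $\Sigma$, and a holomorphic $\rho$--equivariant map $\tau_1$, equal to $\tau$ near the parabolic points.
\end{prop}

\begin{proof}
If there is no parabolic point, take $\tau_1$ constant. Otherwise we modify $\tau$ equivariantly, away from the parabolic points, until $j$ is a branched cover. We disregard the points of $\Sigma$ with trivial monodromy in $\Gamma$, across which $\tau$ extends. Near an elliptic point of order $a$ we arrange that $j-j(b)=z^k$ with $0<k<a$.

Let $I=[-\infty,0]\cup[1,\infty]\subset\CPone$. Its preimage in $\HH$ is a union of rays, each running from a point with stabiliser of order $a\in\{2,3\}$ to a cusp. Make $\tau$ transverse to the rays and their endpoints. Then $j^{-1}(I)$ consists of circles and a graph. The vertices of the graph are the parabolic points, the elliptic points (of valence $k<a$), and \emph{regular} vertices of valence $a$. A regular vertex is positive or negative according to the local degree of $\tau$. Comparing co-orientations, we see that every edge joins an elliptic or positive vertex to a parabolic or negative one.

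Choose $\tau$ with the fewest regular vertices, and then with the fewest circles. No edge joins a positive vertex to a negative one. Indeed, a thin disc around such an edge maps to a neighbourhood of one ray, with degree zero over its endpoint, so it could be pushed off that endpoint. Hence all $a$ edges at a negative vertex come from elliptic points. Since $k<a$, they come from two different ones, against Lemma~\ref{l:nopinch}(1). So there are no negative vertices.

A circle has trivial monodromy. By Lemma~\ref{l:nopinch}(2) it bounds a disc without parabolic or elliptic points, and we can remove it by mapping this disc to one side of a ray. So there are no circles.

We may now assume that $j$ is an orientation-preserving local homeomorphism along the edges. Each complementary region is a planar surface mapping to the disc $\CPone\setminus I$, with positive degree on each boundary component. Such boundary values extend to a branched cover, modelled on a rational function with poles of the given orders. The new map lifts equivariantly, since the disc is simply connected and avoids $0$ and $1$. Pull back the complex structure of $\CPone$, and adjust it by an isotopy supported near the non-parabolic points of $\Sigma$.
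\end{proof}

\begin{prop}\label{p:algebraic}
The pair $(X,D)$ is algebraic.
\end{prop}

\begin{proof}
Let $b\in\Sigma$ be non-parabolic, and let $\mu<\infty$ be the order of its monodromy in the mapping class group. After the base change $z=w^\mu$, the maps $\tau$ and $\tau_1$ become holomorphic germs at $w=0$, equivariant for $\Z/\mu$. Near $F_b$, the surface $X$ is obtained from the pull-back of the universal family by $\tau$: we divide by $\Z/\mu$, resolve, and blow up and down in the central fibre.

Join $\tau$ to $\tau_1$ linearly in a disc model of $\HH$ centred at a fixed point of the monodromy. The same operations can be performed along this path, and they give a family of normal crossing pairs that is smoothly trivial over the $z$--disc. We obtain a path of complex structures near $F_b$, for which $f$ and $D$ are holomorphic, and whose endpoint has modulus $\tau_1$. Near parabolic fibres we take the constant path.

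The space of complex structures on the four-pointed sphere is contractible, and it fibres over $\HH$ with contractible fibres. So these local paths extend to a path of fibred structures, starting at $J_0$ and ending at a structure with modulus $\tau_1$ everywhere. The latter is fibrewise conformal to the pull-back of the universal family by the holomorphic map $\tau_1$. This pull-back defines an integrable fibred structure, which agrees with the previous one near the special fibres and is joined to it by a segment. We conclude by Lemma~\ref{l:thurston}.
\end{proof}

\subsection{Negativity}

\begin{prop}\label{p:negative}
Suppose that $X$, $D$, and $f$ are complex, with $n=4$, and that $X\setminus D$ is of log general type. Then $\kappa(K+\frac12D)=-\infty$.
\end{prop}

\begin{proof}
Let $y$ be a coordinate on the generic fibre, $p(y)$ a quartic defining $H$, and $\operatorname{disc}p$ its discriminant. The form $\Xi=(\operatorname{disc}p)\,p^{-6}dy^{12}$ is independent of these choices, and it trivialises $6(2K+D)$ on the generic fibre. So a non-zero section of $6m(2K+D)$ has the form $\varphi\,\Xi^m$, with $\varphi$ a meromorphic section of $K_{\CPone}^{12m}$.

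Call a divisorial valuation $Z$ over $F_b$ \emph{central} if no three points of $H$ coincide once we have made $Z$ reduced by a base change and contracted the fibre onto it. Let $\mu$ be its multiplicity, and $o_b\ge0$ the order of the pole of $j$ at $b$. After the base change, $\operatorname{disc}p$ vanishes to the order of the pole of $j$. Hence $\Xi\,dz^{12}$ has order $\mu(o_b+12)-12$ along $Z$.

Our section has a pole of order at most $6m$ along $Z$, and no pole if $Z$ is a component of $F_b$ not in $D$. Set $\gamma_b=1-\frac1\mu$ in the latter case and $\gamma_b=1-\frac1{2\mu}$ otherwise. Then $\operatorname{ord}_b\varphi\ge-m(o_b+12\gamma_b)$. Since $\deg\varphi=-24m$,
\begin{equation}\label{e:kodaira}
\tfrac1{12}\deg j+\sum_b\gamma_b\ge2.
\end{equation}
We choose the valuations so as to contradict this.

For a plain or forked fibre we take the component $Z$ of the definition, so $\gamma_b=0$ or $\frac12$. In general, view the roots of $p$ as Puiseux series and the valuations as discs. The central discs form a segment that is invariant under the monodromy. The multiplicity of an invariant disc is the denominator of its logarithmic radius, which is also the order of the monodromy on its directions.
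\begin{itemize}
\item If $j(b)$ is finite, the segment is a point. Then $\mu=3$ if $b$ is elliptic of order $3$, $\mu\le4$ if it is elliptic of order $2$, and $\mu\le2$ otherwise.
\item If $b$ is parabolic and the ends of the segment are fixed, they have multiplicity at most $2$. Their logarithmic radii are then distinct elements of $\frac12\Z$, so the segment contains a disc with $\mu=1$.
\item If the ends are exchanged, the midpoint has $\mu=2$.
\end{itemize}
Call $F_b$ \emph{dihedral} if $\mu=2$ and neither invariant direction contains a root. This happens in the last case, and when the monodromy is a non-trivial element of the kernel $(\Z/2)^2$. A dihedral fibre is heavy.

In a dihedral fibre, $Z$ appears in the resolution of $H$, as the blow-up of a node between two components of multiplicity $1$. So $F_b-Z$ has two connected components that are disjoint from $H$ and have even determinant. They lie in $D$: otherwise, as $D$ is connected, some fibre component not in $D$ would meet $D$ at most once, against Theorem~\ref{t:PP}(1). Then $Z\subset D$ too, and by Lemma~\ref{l:parity} the fibre contains $E$. In particular, at most one fibre is dihedral.

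If there is a dihedral fibre, no component of $H$ is a section. The trees $R_1,R_2$ of a forked fibre would then be attached to the same component of $H$, and would not contain $E$. So dihedral and forked fibres do not occur together.

Suppose that $j$ is constant. There are at most two heavy fibres, each with $\gamma_b<1$, so~\eqref{e:kodaira} requires two heavy fibres and a forked one. By Lemma~\ref{l:nopinch}, one of the heavy fibres is not elliptic. It is not dihedral either, so it has $\gamma_b\le\frac12$, and~\eqref{e:kodaira} fails.

Suppose that $j$ is not constant. Let $\nu_b$ be $\frac12$, $\frac13$, or $\frac14$ if $b$ is parabolic, elliptic of order $3$, or elliptic of order $2$, respectively, and $0$ otherwise. The Riemann--Hurwitz formula for $j$ gives $\frac1{12}\deg j\le\sum\nu_b-1$, so~\eqref{e:kodaira} implies $\sum(\gamma_b+\nu_b)\ge3$. The summands are bounded as follows.
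\[
\begin{array}{c|c|c|c|c|c}
\eps_b=0&\text{plain}&\text{forked}&\text{dihedral}&\text{other parabolic}&\text{other}\\ \hline
0&1/2&3/4&5/4&1&7/6
\end{array}
\]
We now use~\eqref{e:five}. Without a forked fibre, the sum is at most $\frac52$, $\frac54+\frac32$, or $\frac54+\frac76+\frac12$, according to whether there are zero, one, or two heavy fibres. With a forked fibre, it is at most $\frac34+2$, $\frac34+\frac76+1$, or $\frac34+1+\frac76$; in the last case we used that one of the two heavy fibres must be parabolic. All these numbers are less than $3$.
\end{proof}

\subsection{Proof of Theorems~\ref{t:existence} and~\ref{t:height}}

\begin{lemma}\label{l:two}
A curve of height at most $2$ is determined up to symplectic isotopy by its degree and singularities.
\end{lemma}

\begin{proof}
Resolve two such curves in the same way, and fix the same class $F$ with $n\le2$ for both. By Lemma~\ref{l:generic}, the reducible fibres consist of the components of $D$ and the admissible exceptional classes that are orthogonal to $F$. So they are the same on both sides. Perturb them so that they have normal crossings with $D$.

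Every other special fibre lies in $D$, passes through the node of $H$, or is simply tangent to $H$. The number of fibres of each kind is the same on both sides, by Riemann--Hurwitz for the last kind. So Lemma~\ref{l:normal} produces two configurations with the same weighted graph, and by Lemma~\ref{l:thurston} we may assume that both are complex.

Contract the special fibres in the same way on both sides, to reach Hirzebruch surfaces in which $H$ is smooth. Such pairs, with given intersection lattice and self-intersections, form a connected family. Indeed, a section corresponds to an extension of line bundles, and two disjoint sections to a split bundle. A smooth rational bisection is a conic in $\mathbb F_1$ or the graph of a double cover in $\mathbb F_0$.

The special fibres, each with a chosen point of $H$, also vary in a connected family. Finally, each blow-up that recovers $X$ is centred at a singular point of the configuration, or at a smooth point of a prescribed component. So the two pairs lie in a connected equisingular family.
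\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:existence}]
By Lemma~\ref{l:thurston} and Proposition~\ref{p:algebraic}, the curve is isotopic to a complex curve with a holomorphic ruling for which $n\le4$. If $n\le3$, then $(2K+D)\cdot F<0$, so the Negativity Conjecture holds. If the complement is not of log general type, the same argument applies by Theorem~\ref{t:PP}(1). The remaining case is Proposition~\ref{p:negative}.

In height at most $2$, uniqueness is Lemma~\ref{l:two}. In greater height the complex representatives have complements of log general type, so Theorem~\ref{t:PP}(3) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:height}]
Theorem~\ref{t:existence} gives (1)$\Rightarrow$(3) and uniqueness. The implication (3)$\Rightarrow$(2) is clear, and (2)$\Rightarrow$(1) follows from Theorem~\ref{t:PP}(2).
\end{proof}

\section{Obstructions}\label{s:obstructions}

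\begin{thm}\label{t:obstruction}
A symplectic rational cuspidal curve of degree $8$, $9$, or $10$ has height at most $4$.
\end{thm}

Throughout this section we assume that $C$ has height at least $5$. In particular, all its multiplicities are at most $d-4$.

\subsection{Numerical obstructions}

Let $F=ah-\sum\alpha_ie_i$ be a fibre class with $a<d$ and $\alpha_j\ge\sum_{i\to j}\alpha_i$ for all $j$. It is admissible, so by~\eqref{e:adjoint} our assumption gives
\begin{equation}\label{e:test}
\sum\alpha_iq_i<a(d-6).
\end{equation}
Recall that $q_i$ is $m_i-3$ at the first point of a cusp, $m_i-1$ at a satellite, and $m_i-2$ otherwise. We refer to~\eqref{e:test} for the classes $(2;1^4)$, $(3;2,1^5)$, and $(4;2^3,1^4)$ as the \emph{conic}, \emph{cubic}, and \emph{quartic test}. The conic test applies to any four non-satellite points that form initial segments of cusps.

If some cusp begins with multiplicities $m,m'$ (where $m'=1$ is allowed), the Riemann--Hurwitz obstruction~\cite[Section~4.2]{GK} reads
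\begin{equation}\label{e:RH}
\sum_{\text{cusps}}(\text{multiplicity}-1)\le2d-2-m-m'.
\end{equation}

For a knot with Levine--Tristram signature $\sigma$ and nullity $\eta$ at $e^{2\pi ix}$, put $s(x)=-\frac12(\sigma+\eta)$. For the torus knot $T(a,b)$,
\[
s(x)=\delta-N(x)-N(1-x),\qquad N(x)=\#\{(i,j)\in\Z_{>0}^2:\ i/a+j/b\le x\}.
\]
For the $(a,b)$--cable of a knot $L$ we have $s(x)=s_L(ax)+s_{T(a,b)}(x)$~\cite{Litherland}. The cusps that can occur in our range have the following links. Those of type $[2^k]$, $[3^k]$, $[3^k,2]$, $[4^k]$, $[4^k,3]$, $[6]$, and those of multiplicity $5$, are torus knots. The others are cables:
\[
\begin{array}{l|l|l}
\text{cusp}&\text{cabling parameters}&\text{companion}\\ \hline
{[4^k,2^l]},\ l\ge2&(2,8k+2l+1)&T(2,2k+1)\\
{[6,2^l]},\ l\ge3&(2,2l+19)&T(3,4)\\
{[6,3^k]},\ [6,3^k,2],\ k\ge2&(3,3k+13),\ (3,3k+14)&T(2,3)\\
{[6,4,2^l]},\ l\ge2&(2,2l+27)&T(3,5)
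\end{array}
\]

At the $d$--th root of unity $e^{2\pi ik/d}$, the signature obstruction of Borodzik and N\'emethi (\cite{BN}, see~\cite[Section~4.2]{GK}) says that $|\sigma+2k(d-k)-1|\le1+\eta$ for the connected sum of the links of $C$. Hence
\begin{equation}\label{e:LT}
\sum_{\text{cusps}}s(k/d)\le k(d-k).
\end{equation}
If the root has prime power order, then $\eta=0$, and the sum is also at least $k(d-k)-1$. For $d=2k$ it equals $k^2-1$, since $s(\frac12)\equiv\delta \pmod 2$.

Put $v=3s(\frac12)-2\delta$. For cusps of multiplicity at most $4$ we have $v\ge0$. More precisely, $v=\delta-6c$, where $c$ is the number of $4$s in the sequence if the multiplicity is $4$, half the number of $3$s rounded down if it is $3$, and $0$ if it is $2$. Table~\ref{tab:values} lists the cusps of multiplicity at most $4$ with $v\le3$ and $\delta\le21$ that do not begin with $[4,4,4]$. It also gives the quantities
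\[
w_8=3s(\tfrac38)-2\delta,\quad u_8=2s(\tfrac14)-\delta,\quad w_{10}=3s(\tfrac25)-2\delta,\quad u_{10}=12s(\tfrac3{10})-7\delta.
\]

\begin{table}[ht]
\small
\[
\begin{array}{l|rr|rr|rr||l|rr|rr|rr}
&\delta&v&w_8&u_8&w_{10}&u_{10}&&\delta&v&w_8&u_8&w_{10}&u_{10}\\ \hline
{[2]}&1&1&1&1&1&5&[3^6,2]&19&1&4&1&1&11\\
{[2,2]}&2&2&2&0&2&-2&[3^7]&21&3&3&1&3&9\\
{[2^3]}&3&3&3&1&3&3&[4]&6&0&3&0&3&-6\\
{[3]}&3&3&0&1&0&3&[4,3]&9&3&3&1&0&-3\\
{[3,3]}&6&0&0&2&3&6&[4,2,2]&8&2&2&0&2&4\\
{[3,3,2]}&7&1&1&1&1&11&[4,2^3]&9&3&3&1&3&-3\\
{[3^3]}&9&3&3&1&3&9&[4,4]&12&0&&&0&0\\
{[3^4]}&12&0&3&0&3&12&[4,4,3]&15&3&&&0&3\\
{[3^4,2]}&13&1&1&1&4&5&[4,4,2,2]&14&2&&&-1&-2\\
{[3^5]}&15&3&3&1&0&15&[4,4,2^3]&15&3&&&0&3\\
{[3^6]}&18&0&3&2&0&18&&&&&&&
\end{array}
\]
\caption{Signature data. The blank entries are not needed.}\label{tab:values}
\end{table}

Suppose next that a cusp begins with $m,m'$ and $m+m'=d$. Its tangent line meets $C$ nowhere else. As in~\cite[Section~4.2]{GK}, the connected sum of the other links is then concordant to the link at infinity $L_\infty$. A local parametrisation identifies $L_\infty$:
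\begin{itemize}
\item for $[5,4]$ in degree $9$, it is $T(4,9)$;
\item for $T(5,b)$ with $b>10$ in degree $10$, it is $T(5,20-b)$;
\item for $[6,4,2^l]$ in degree $10$, it is the $(2,23-2l)$--cable of $T(2,5)$.
\end{itemize}
For the $(a,b)$ torus knots and cables that we shall compare, the first jump of $s$ is upwards and occurs at $1/ab$. So \emph{another cusp has the same product $ab$ as $L_\infty$}, unless $L_\infty$ is trivial.

Finally, the theorem of Borodzik and Livingston~\cite{BL}, in the form given by Bodn\'ar and N\'emethi~\cite[Theorem~5.1.3]{BoN}, provides for each $0\le j\le d-2$ integers $c,k_i\ge0$ such that
\[
c+\sum\binom{k_i+1}2=\binom{j+2}2,\qquad c+\sum k_im_i\ge jd+1.
\]
Here the sums run over the points with $m_i\ge2$. Take $j=3$, and use that $km\le k(k+1)+m-2$ for $2\le m\le4$. We find:
\begin{equation}\label{e:BL}
\text{if $d=9$ and all $m_i\le4$, then }\sum(m_i-2)\ge8.
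\end{equation}

\subsection{Auxiliary curves}

Let $(X,D)$ be the minimal normal crossing resolution. Let $A=ah-\sum\alpha_ie_i$ be the class of a line through two, or of a conic through five, non-satellite points $p_i$ that form initial segments of cusps. For $x,y\in(0,1)$ such that $k=dx+ay$ is an integer, define recursively
\[
t_i=m_ix+\alpha_iy+\sum_{i\to j}\{t_j\},\qquad
\Delta(x,y)=\binom{k-1}2-\sum_i\binom{\lfloor t_i\rfloor}2,
\]
where $\{t\}$ is the fractional part of $t$.

\begin{prop}\label{p:aux}
If no $t_i$ is an integer, then $\Delta(x,y)+\Delta(1-x,1-y)\le A\cdot D-1$.
\end{prop}

\begin{proof}
By Lemma~\ref{l:generic} and a perturbation, $A$ is represented by a symplectic sphere such that $B=D\cup A$ has normal crossings. Let $V$ be the complement of a regular neighbourhood of $B$, so that $\chi(V)=A\cdot D-1$. Moving $(x,y)$ slightly, we may assume that their denominators are powers of a prime $p$.

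Give the components $B_i$ of $B$ weights $a_i\in(0,1)$: $x$ on $E$, $y$ on $A$, and $\{t_i\}$ on the exceptional sphere of $p_i$. Then $L=\sum a_iB_i=kh-\sum\lfloor t_i\rfloor e_i$ is an integral class. So there is a character $\psi$ of $H_1(V)$ sending the meridian of $B_i$ to $e^{2\pi\sqrt{-1}\,a_i}$.

The $G$--signature theorem (see~\cite{Gilmer}) computes the twisted signature:
\[
\sign_\psi V=\sign X-2\sum_ia_i(1-a_i)B_i^2+\sum_{i<j}(2a_i-1)(2a_j-1)B_i\cdot B_j.
\]
We have $\Delta(x,y)=1+\frac12L\cdot(L+K)$, and $\Delta(1-x,1-y)$ is the same expression for $B-L$. By adjunction and the identity $\chi(X)+\sign X=4$, the formula becomes
\[
\sign_\psi V=2\Delta(x,y)+2\Delta(1-x,1-y)-\chi(V).
\]

The boundary $\partial V$ is glued along tori from circle bundles, and $\psi$ is non-trivial on their fibres. So $H_*(\partial V;\psi)=0$. Moreover $H_1(V,\partial V;\Z/p)=H_1(X,B;\Z/p)=0$, since $B$ is connected. As $\psi$ has $p$--power order, Smith theory~\cite[Section~1]{Gilmer} gives $H_1(V,\partial V;\psi)=0$, and likewise for $\bar\psi$. By duality, $H_*(V;\psi)$ is concentrated in degree $2$. Hence $\sign_\psi V\le\chi(V)$.
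\end{proof}

\begin{cor}\label{c:table}
No symplectic curve has the cusps listed in a row of Table~\ref{tab:aux}.\qed
\end{cor}

\begin{table}[ht]
\small
\[
\begin{array}{r|l|l|l|l|l|c}
d&\text{cusps}&A&(x,y)&\Delta(x,y)&\Delta(1-x,1-y)&A\cdot D-1\\ \hline
8&[3,3,2],[3,3,2],[3,3,2]&2,0,0&(.32,.44)&1&10-4-2-2&2\\
8&[3,3,2],[3^4,2],[2]&2,0,0&(.32,.44)&1&10-4-4-0&2\\
8&[3,3],[3^4,2],[2,2]&2,0,0&(.32,.44)&1&10-4-4-0&2\\
8&[4,2,2],[3,3],[3,3,2]&1,1,0&(.32,.44)&1&10-4-2-2&2\\
8&[4,2,2],[3^4,2]&1,4&(.32,.22)&1&15-4-10&1\\
8&[3^4],[3,3],[3]&2,0,0&(.44,.48)&3-2-0-0&6-3-1-0&2\\
8&[3^5],[3,3]&5,0&(.44,.74)&6-5-0&6-4-1&1\\
8&[3^6],[3]&5,0&(.44,.74)&6-5-0&6-5-0&1\\ \hline
9&[4^3,2,2],[3,2],[3,2]&2,0,0&(.49,.59)&6-5-0-0&6-4-0-0&1\\
9&[5,3,2],[3^4,2],[2]&2,0,0&(.46,.86)&6-4-1-0&6-3-2-0&1\\
9&[5,3,2],[3^3,2],[3,2]&2,0,0&(.49,.59)&6-4-1-0&6-4-1-0&1\\ \hline
10&[4^5],\ [4]\text{ or }[3,3]&5,0&(.06,.70)&0&36-30-5&0\\
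10&[4^4],[4,4]&4,1&(.36,.70)&6-4-1&15-10-4&1\\
10&[6,2^3],[3^6]&1,1&(.36,.40)&3-1-0&15-8-6&2\\
10&[6,3,3],[4,4],[2^3]&1,1,0&(.24,.60)&1-1-0-0&21-12-6-1&1
\end{array}
\]
\caption{Violations of Proposition~\ref{p:aux}. The column $A$ gives the number of initial points of each cusp that lie on $A$. We write $\Delta$ as $\binom{k-1}2$ minus the contributions of the cusps, omitted when they all vanish.}\label{tab:aux}
\end{table}

For example, consider the fifth row, where $k=3$. The numbers $t_i$ are $1.50$, $1.14$, $1.28$, $0.60$, $1.20$ for the first cusp, and $1.18$, $1.36$, $1.54$, $1.72$, $1.36$, $1.40$, $1.08$ for the second. So $\Delta(x,y)=1$. Passing to $(1-x,1-y)$ replaces $k$ by $7$ and $t_i$ by $m_i+\alpha_i+r_i-t_i$. The integer parts become $3,1,2,1,1$ and $2,3,3,3,1,1,1$, which contribute $4$ and $10$.

\subsection{Octics}

Here all multiplicities are at most $4$, $\sum\delta=21$, and~\eqref{e:LT} gives
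\[
\sum v=3,\qquad\sum w_8\le3,\qquad\sum u_8\le3.
\]

Suppose that a cusp begins with $[4,4]$. Since $\sum v=3$, there is either a cusp beginning with $[3,3]$ or a third point of multiplicity $4$. The conic test is then violated, unless the cusps are $[4,4]$, $[4]$, and at least one double point. That case violates~\eqref{e:RH}.

So all cusps appear in Table~\ref{tab:values}, and none begins with $[4,4]$. At most one is $[3,3]$, because of $u_8$. The other cusps with $v=0$ have $w_8=3$, and all cusps except $[3]$ have $w_8\ge v$.

If $[3]$ occurs, the remaining cusps have $v=0$ and total genus $18$. They are $[3^6]$, or $[3^4]$ and $[3,3]$.

If $[3]$ does not occur, the cusps with $v>0$ use up all of $\sum w_8$, and the only other possible cusp is $[3,3]$. So the cusps with $v>0$ have total genus $21$ or $15$. We list the solutions by the corresponding partition of $\sum v=3$.
\begin{itemize}
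\item For $3$: $\{[3^7]\}$ and $\{[3^5],[3,3]\}$.
\item For $2+1$: $\{[4,2,2],[3^4,2]\}$, $\{[4,2,2],[3,3,2],[3,3]\}$, and $\{[2,2],[3^4,2],[3,3]\}$.
\item For $1+1+1$, where $u_8$ excludes $[3,3]$: three copies of $[3,3,2]$, and $\{[3^4,2],[3,3,2],[2]\}$.
\end{itemize}
For $[3^7]$, the admissible fibre class $(8;3^7,1)$ has $D\cdot F=3$. All the other cases are in Table~\ref{tab:aux}.

\subsection{Nonics}

Here $\sum\delta=28$, all multiplicities are at most $5$, and by B\'ezout's theorem at most one equals $5$. Put $w=3s(\frac49)-2\delta$ and $u=3s(\frac13)-2\delta$, so that
\[
\sum w\le4,\qquad\sum u\le-2.
\]

If $[5,4]$ occurs, another cusp has $ab=36$. It must be $[4,4]$, and this violates the conic test. If a cusp begins with $[4,4,4]$, the conic test shows that it is $[4^3]$ or $[4^3,2^l]$, and that the other cusps have multiplicity at most $3$.

The cusps that remain possible all have $w\ge0$. Explicitly:
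\begin{itemize}
\item $w[2^k]=k-3\lfloor k/9\rfloor$;
\item $w[3^k]$ is $0$ if $3\mid k$ and $3$ otherwise, and $w[3^k,2]$ is $4$ if $k\equiv2\pmod3$ and $1$ otherwise;
\item $w[4^k]=3$ for $k\le3$, and $w[4,3]=w[4,4,3]=0$;
\item $w[4^k,2^l]=l-3\lfloor(l+c)/9\rfloor$, with $c=4,-1,3$ for $k=1,2,3$;
\item $w[5]=1$, $w[5,2,2]=0$, and $w[5,3,2]=2$.
\end{itemize}

\emph{Case 1: a cusp is $[4^3,2^l]$, where we allow $l=0$.} The other cusps have total genus $10-l$. The bound on $w$ leaves four possibilities:
\[
\{[4^3],[3^3,2]\},\quad\{[4^3],[3^3],[2]\},\quad\{[4^3,2^6],[3,2]\},\quad\{[4^3,2,2],[3,2],[3,2]\}.
\]
The first two have $\sum s(\frac19)=4+2<7$, against the lower bound accompanying~\eqref{e:LT}. The third violates~\eqref{e:BL}, and the fourth is in Table~\ref{tab:aux}.

\emph{Case 2: a cusp is $[5,3,2]$.} The others have $\sum\delta=14$ and $\sum w\le2$. The possibilities for them are
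\[
\{[4,4,2,2]\},\quad\{[3^3]\text{ or }[4,3],\ [3,2],[2]\},\quad\{[3^4,2],[2]\},\quad\{[3^3,2],[3,2]\}.
\]
The first violates the conic test, and the second violates~\eqref{e:RH}. The last two are in Table~\ref{tab:aux}.

\emph{Case 3: neither occurs.} Among the remaining cusps with $w\le4$, those with $u<0$ are $[4,2,2]$, $[4,2^5]$, and $[4,4,2,2]$, with $(u,w)=(-1,2)$, and $[4,4,2^4]$, with $(u,w)=(-2,4)$. So $C$ has two cusps of the first three types, or one of the last type. Its other cusps have $w=0$, so their genera are $12$, $15$, or multiples of $9$. This leaves the following.
\begin{itemize}
\item $\{[4,2,2],[4,2,2],[5,2,2]\}$ violates~\eqref{e:RH}.
\item $\{[4,2,2],[4,2^5],\ [3^3]\text{ or }[4,3]\}$ violates~\eqref{e:BL}.
\item $\{[4,4,2,2],[4,4,2,2]\}$ violates the conic test.
\item $\{[4,4,2^4],[5,2,2]\}$ violates the quartic test, with weights $(2,2,1,1)$ on the first cusp and $(2,1,1)$ on the second.
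\end{itemize}

\subsection{Curves of degree ten}

Here $\sum\delta=36$ and all multiplicities are at most $6$. Writing $w=w_{10}$ and $u=u_{10}$, we have
\[
\sum v=0,\qquad\sum w\le0,\qquad\sum u\le0.
\]

\emph{Case 1: a cusp begins with $[5,5]$.} Its link is $T(5,b)$ with $11\le b\le19$. If $b\ge17$, its first four points violate the conic test. If $b=11,12,13,16$, the first jump of $s$ for $L_\infty$ gives another cusp, with link $T(5,9)$, $T(5,8)$, $T(5,7)$, $T(4,5)$, respectively. If $b=14$, the other cusps have $\sum w=w(T(5,6))=-2$; since $w\ge0$ in multiplicity at most $3$, one of them has multiplicity at least $4$. In all these cases the conic test is violated.

\emph{Case 2: no cusp begins with $[5,5]$ or has multiplicity $6$.} The cusps $[5]$, $[5,2,2]$, $[5,3,2]$, $[5,4]$ have $v=4,0,2,4$. So every cusp has $v=0$, and is of type $[3^{2k}]$, $[4^k]$, or $[5,2,2]$. The cusp $[4^6]$ violates the cubic test, and the two curves with a cusp $[4^5]$ are in Table~\ref{tab:aux}.

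All the other types have $w\ge0$. Those with $w=0$ are $[3^6]$, $[3^{10}]$, $[4^3]$, $[4,4]$, $[4^4]$, $[5,2,2]$, and they have $u=18,6,6,0,0,0$. So only the last three occur.

Suppose that there are three cusps. If two of them are $[5,2,2]$, then~\eqref{e:RH} fails. Otherwise $\sum s(\frac15)\ge6+6+5>16$, against~\eqref{e:LT}. Suppose that there are two cusps. For $\{[4^4],[5,2,2]\}$, a conic through five points would meet $C$ with multiplicity $21$. The pair $\{[4^4],[4,4]\}$ is in Table~\ref{tab:aux}.

\emph{Case 3: a cusp $P$ has multiplicity $6$.} The other cusps have multiplicity at most $4$, so $v(P)\le0$. None of them begins with $[4,4,4]$, by the conic test.

If $P=[6,4,2^l]$, then $v(P)=l-3$, so $l$ is $2$ or $3$. The first jump of $s$ for $L_\infty$ gives another cusp with $ab=38$ or $34$. This is one of $[2^9]$, $[4,2^5]$, $[2^8]$, $[4,2^4]$, all of which have $v\ge4$, a contradiction. If $P$ begins with $[6,3^5]$, it violates the cubic test. The remaining cusps with $v\le0$ are the following.
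\[
\begin{array}{c|ccccccc}
P&[6]&[6,2^3]&[6,3,3]&[6,3,3,2]&[6,3^3]&[6,3^4]&[6,3^4,2]\\ \hline
\delta&15&18&21&22&24&27&28\\
v&-3&0&-3&-2&0&-3&-2\\
w&0&0&-3&-2&0&0&1\\
u&3&&-3&-10&&&
\end{array}
\]
The other cusps appear in Table~\ref{tab:values}, where only $[4,4,2,2]$ has $w<0$.

Let $P=[6]$. If $[4,4,2,2]$ occurs, the only possible third cusp is $[3,3,2]$, and then $\sum u>0$. Otherwise all cusps have $w=0$, and the bound on $u$ forces $[4,3]$ to occur. The third cusp is then $[4,4]$, against~\eqref{e:RH}.

If $P$ is $[6,2^3]$, $[6,3^3]$, or $[6,3^4]$, the conditions on $\delta$, $v$, $w$ leave a single other cusp, namely $[3^6]$, $[4,4]$, or $[4,3]$, respectively. The first pair is in Table~\ref{tab:aux}. The other two violate the cubic test, with weight $2$ at the first point of $P$. For $P=[6,3^4,2]$ there is no solution.

Finally, let $P$ be $[6,3,3]$ or $[6,3,3,2]$. The other cusps then satisfy
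\[
\sum(\delta-v)=12,\qquad\sum w\le3,\qquad\sum u\le10,\qquad\sum(\text{multiplicity}-1)\le4,
\]
the last inequality by~\eqref{e:RH}. Suppose that one of them begins with $[4,4]$. The cubic test is then violated, unless the cusps are $[6,3,3]$, $[4,4]$, and $[2^3]$; this case is in Table~\ref{tab:aux}. Any other cusp of multiplicity $4$ has $\delta-v=6$, and leaves room only for a double point, which has $\delta-v=0$. So the multiplicities are at most $3$. Then either one cusp is among $[3^4]$, $[3^4,2]$, $[3^5]$, or two are among $[3,3]$, $[3,3,2]$, $[3^3]$. In each case Table~\ref{tab:values} gives $\sum w\ge4$ or $\sum u\ge12$, a contradiction.

\subsection{The proof of Theorem~\ref{t:main}}

The last three subsections prove Theorem~\ref{t:obstruction}. Together with Theorem~\ref{t:existence}, it gives Theorem~\ref{t:main} in degrees $8$, $9$, and $10$. The lower degrees are covered by~\cite{GS,GK}.\qed

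\begin{rmk}
A bound on the height in all degrees would solve the isotopy problem if it were at most $4$. Its proof would have to use more than the rational acyclicity of the complement, as the following example shows. Blow up the twelve triple points of the dual Hesse arrangement. Let $D$ consist of the nine lines and of the four exceptional curves that meet one chosen line. This is a tree with $13=b_2(X)$ components.

The group $H_1(X\setminus D)$ is presented by the incidence matrix of the other eight lines and eight points. This is the circulant matrix with symbol $1+t+t^3$, whose determinant is $\pm27$. So $X\setminus D$ is $\mathbb Q$--acyclic. However, $2K+D$ is the class of the cubics through the eight points, so it is effective and meets every ruling positively. In particular, the Negativity Conjecture, which is stated in~\cite{Palka,PP2} for all $\mathbb Q$--acyclic surfaces, fails in that generality. We have not found this example in the literature. It does not come from a cuspidal curve.
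\end{rmk}

\end{document}
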